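\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\newcommand{\hs}{\hat s}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\hsum}[1]{\langle #1\rangle}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\title{\Large\bf Polarization Sum Rules and Sharp Bounds for the $B\to\gamma l^+l^-$ transition in Universal Extra Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the $B\to\gamma l^+l^-$ transition in the Appelquist-Cheng-Dobrescu model without modelling its long-distance amplitude. The rate and all fifteen lepton polarization asymmetries are obtained in closed form. We show that exactly three independent, non-vanishing linear combinations of the polarized rates are free of charm loops, resonances and weak annihilation, to all orders in QCD. We then derive sharp bounds, valid for any long-distance amplitude, on the effect of the extra dimension on the rate and on every asymmetry. For $1/R\ge1.4$ TeV, and with one assumption on the tensor form factors, no asymmetry changes by more than $0.035$ at $q^2\ge4~{\rm GeV}^2$ ($e,\mu$) or $q^2\ge15~{\rm GeV}^2$ ($\tau$). Finally, we prove that the form factors for which a suppression of the branching ratios was reported lead to an enhancement.
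\end{abstract}

~~~PACS number(s): 12.60.-i, 13.20.He, 13.88.+e

\section{Introduction}

Extra dimensions are among the most studied extensions of the standard model (SM). In the Appelquist-Cheng-Dobrescu (ACD) model \cite{ACD}, all SM fields propagate in one universal extra dimension (UED) of radius $R$. Its Kaluza-Klein (KK) modes can be sought directly, and LHC data now require $1/R$ to be about $1.4$ TeV or more, depending on the cutoff \cite{LHC}. They can also be sought indirectly, through their one-loop contributions to flavor changing neutral currents \cite{BSW,BPSW}.

Lepton polarizations have long been proposed as probes of such currents \cite{KS,FKY,BLSS}, also in the ACD model \cite{CDFP}; see \cite{PS} for a recent spin analysis of $B_s\to\tau^+\tau^-$. For the $B\to\gamma l^+l^-$ channel, single-lepton polarizations were calculated in \cite{single} and double-lepton polarizations in \cite{ABS}. Azizi, Pak and \c{S}irvanl{\i} \cite{APS} evaluated the latter in the ACD model for $200~{\rm GeV}\le1/R\le1000$ GeV, with one set of form factors and a perturbative charm loop. They reported sizable shifts of several asymmetries and a suppression of the branching ratios. With other form factors, Mohanta and Giri \cite{MG} had numerically found an enhancement in the $B_s$ channel.

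The local form factors have since been calculated with sum rules at next-to-leading order \cite{JPZ} and on the lattice \cite{lattice}. A major remaining obstacle is the long-distance amplitude. It makes the factorization predictions at low $q^2$ very uncertain \cite{BBW}, and it dominates the error of the lattice prediction for $\sqrt{q^2}<4.8$ GeV \cite{lattice}. In the present work we leave this amplitude arbitrary and obtain the following results.
\begin{itemize}
\item We find all linear combinations of angle-integrated polarized rates from which the long-distance amplitude cancels, Eq.~(\ref{clean}). One of them contains no $B\to\gamma$ form factor either.
\item We determine the largest effect that the KK modes can have on the rate and on a bounded observable, Eqs.~(\ref{bound}) and (\ref{ratebound}).
\item We prove that, with the form factors of \cite{APS}, the branching ratios increase with $R$. We also correct the expressions for $P_{LL}$ and $P_{TT}$ given there.
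\end{itemize}
To our knowledge the first two results have no earlier counterpart. The first one also applies to the SM itself.

The paper is arranged as follows. Section 2 treats the Wilson coefficients, the amplitude and the polarization asymmetries, and derives the sum rules and bounds. In section 3 we insert numerical inputs, first for the branching ratios and then for the asymmetries, and discuss the results.

\section{The polarized $B\to\gamma l^+l^-$ transition in the ACD model}

We consider the decay of a $\bar B_d$ meson, without mixing and at lowest order in QED. The $\bar B_s$ case follows by $d\to s$. Neglecting $m_d$, the effective Hamiltonian is
\begin{align}
{\cal H}_{eff}=G\Big[&\bar d\gamma_\mu(1-\gamma_5)b\;\bar l\gamma^\mu(C_9+C_{10}\gamma_5)l
-\frac{2m_b}{q^2}C_7^{eff}\,\bar d\,i\sigma_{\mu\nu}q^\nu(1+\gamma_5)b\;\bar l\gamma^\mu l\Big]+{\cal H}_{had},
\end{align}
where $G=\alpha G_FV_{tb}V_{td}^*/(2\sqrt2\pi)$ and $q$ is the dilepton momentum. The part ${\cal H}_{had}$ contains the four-quark and chromomagnetic operators.

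Let $x_t=m_t^2/m_W^2$ and $x_n=n^2/(m_WR)^2$. The KK modes shift each loop function $F$ by $\delta F=\sum_{n\ge1}F_n(x_t,x_n)$. With $s_W=\sin\theta_W$ and $\mu_b=5$ GeV one has \cite{BPSW}
\begin{gather}
C_{10}=-\frac{Y_0+\delta C}{s_W^2},\qquad
\delta C_9=\Big(\frac1{s_W^2}-4\Big)\delta C-\delta D,\nonumber\\
\delta C_7^{eff}=-\frac12\,(0.695\,\delta D'+0.085\,\delta E').\label{wilson}
\end{gather}
As in \cite{APS}, we keep the CKM elements fixed and neglect both the KK box diagrams and the $O(\alpha_s)$ dependence of ${\cal H}_{had}$ on $R$. We take $m_t=167$ GeV, $m_W=80.4$ GeV and $s_W^2=0.23$, so that $x_t=4.314$ and $Y_0=0.980$.

We first bound these shifts. The functions $C_n$, $D_n$, $D'_n$ and $E'_n$ are given in Eqs.~(3.14), (3.31), (3.33) and (3.34) of \cite{BPSW}. Each has the form
\[
\pi_0(x_n)+\pi_1(x_n)\ln\frac{x_n+1}{x_n}+\pi_2(x_n)\ln\frac{x_n+x_t}{x_n+1}
\]
with polynomials $\pi_i$, and vanishes as $x_n\to\infty$. It therefore equals
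\[
\int_0^1\frac{\pi_1(-y)}{x_n+y}\,dy+\int_1^{x_t}\frac{\pi_2(-y)}{x_n+y}\,dy,
\]
because the difference is a polynomial in $x_n$ that vanishes at infinity. Substituting $y=y_u\equiv1+(x_t-1)u$ in the second integral gives
\begin{equation}
C_n=\frac{x_t}8\int_0^1\frac{4+(x_t-7)u}{x_n+y_u}\,du,\qquad
F_n=\int_0^1\Big[\frac{\rho_0+x_t\rho_1}{x_n+y_u}-\frac{\rho_2}{x_n+u}\Big]du,\label{spectral}
\end{equation}
with the following weights, where a bar denotes the integral over $0\le u\le1$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
F&-D'&-E'&D\\\hline
\rho_0&\frac16(3-u)(1-u)(4-3u)&\frac12u(1-u)(4-3u)&\frac16(9-7u+u^2+u^3)\\
\rho_1&\frac16u(3-u)(1+u)&\frac12u^2(1+u)&\frac1{18}(-3+9u-3u^2+u^3)\\
\rho_2&\frac16u(2+7u+3u^2)&\frac12u(1-u)(1+3u)&\frac16(4+2u+4u^2-u^3)\\
\bar\rho_0=\bar\rho_2&49/72&5/24&73/72\\
\bar\rho_1&23/72&7/24&1/24
\end{array}
\]
The weight of $C_n$ is positive, and $x_n\le x_n+y_u\le x_n(1+m_t^2R^2)$. Hence the relative shift $\eta=\delta C/Y_0$ of $C_{10}$ increases with $R$ and obeys
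\begin{equation}
\frac{\eta_0}{1+m_t^2R^2}\le\eta\le\eta_0,\qquad
\eta_0=\frac{\pi^2(1+x_t)}{96\,Y_0}\,m_t^2R^2=0.01555\,\Big(\frac{1~{\rm TeV}}{1/R}\Big)^2.\label{eta}
\end{equation}

To compare the other coefficients with $C_{10}$, put $t=m_W^2R^2$. Summing over $n$ and differentiating in $t$ replaces $1/(x_n+y)$ by ${\cal K}(y)=\sum_nn^2/(n^2+ty)^2$, which decreases with $y$. In every column $\rho_0,\rho_2\ge0$ have equal integrals, and ${\cal K}(y_u)\le{\cal K}(1)\le{\cal K}(u)$. Their joint contribution is thus not positive. Moreover $\rho_1$ increases with $u$, while the weight of $C_n$ decreases. Chebyshev's integral inequality then gives
\[
\partial_t\delta F\le x_t\bar\rho_1\int_0^1{\cal K}(y_u)\,du,\qquad
\partial_t\delta C\ge\frac{x_t(1+x_t)}{16}\int_0^1{\cal K}(y_u)\,du,
\]
so that $\partial_t\delta F/\partial_t\delta C\le16\bar\rho_1/(1+x_t)$. This is at most $0.962$, $0.879$ and $0.126$ in the three columns.

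For a lower bound we use $\rho_0+x_t\rho_1\ge0$, ${\cal K}(u)\le{\cal K}(0)$ and ${\cal K}(y_u)\ge{\cal K}(0)/(1+m_t^2R^2)^2$. They give $\partial_t\delta F\ge0$ whenever $(1+m_t^2R^2)^2\le1+x_t\bar\rho_1/\bar\rho_0$. This holds for $1/R\ge200$ GeV in the first two columns and for $1/R\ge600$ GeV in the third. Denoting by a dot the derivative with respect to $|C_{10}|$ as $R$ varies, we conclude from Eq.~(\ref{wilson}) that
\begin{equation}
0\le\dot C_9\le0.08,\qquad0\le\dot C_7^{eff}\le0.086.\label{slopes}
\end{equation}
These inequalities hold for $1/R\ge600$ GeV. They hold down to $200$ GeV if the small term $\delta D$ is omitted, as it is in \cite{APS}.

We now turn to the amplitude. Let $p_1$, $p_2$ and $k$ be the momenta of $l^-$, $l^+$ and the photon. Let $\lambda=\pm1$ be the photon helicity, and choose its polarization vector with $\varepsilon\cdot q=0$. We define
\[
\hs=\frac{q^2}{m_B^2},\qquad\nu=\frac{2m_l}{\sqrt{q^2}},\qquad\beta=\sqrt{1-\nu^2},\qquad\kappa=\frac{1+\hs}{1-\hs}.
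\]
Three facts hold to all orders in QCD (see section 2.2 of \cite{BBW}). Emission from the quarks is described by one form factor per operator and photon helicity. Only $C_{10}$ multiplies the axial lepton current. Emission from the leptons is proportional to $m_lf_BC_{10}$, where $f_B$ is the decay constant. The structure dependent and Bremsstrahlung parts are therefore
\begin{align}
M_1&=ieG\,\frac{1-\hs}2\;\bar u(p_1)\,\slashed\varepsilon^*(\lambda V_\lambda+A_\lambda\gamma_5)\,v(p_2),\nonumber\\
M_2&=ieG\,2m_lf_BC_{10}\;\bar u(p_1)\Big[\frac{2p_1\cdot\varepsilon^*+\slashed\varepsilon^*\slashed k}{2p_1\cdot k}-\frac{2p_2\cdot\varepsilon^*+\slashed k\slashed\varepsilon^*}{2p_2\cdot k}\Big]\gamma_5\,v(p_2),\label{amp}
\end{align}
where
\begin{equation}
A_\lambda=C_{10}F_\lambda,\qquad\lambda V_\lambda=C_9F_\lambda-\frac{2m_b}{q^2}C_7^{eff}T_\lambda+H_\lambda.\label{VA}
\end{equation}
In terms of the form factors of \cite{APS}, $F_\lambda=f-\lambda g$ and $T_\lambda=f_1-\lambda g_1$. The sign is chosen so that left-handed photons dominate. Emission of the real photon from the dipole vertex can be included in $T_\lambda$, which we allow to be complex. The local form factors $f$ and $g$ are real in the decay region. The long-distance amplitudes $H_\pm(q^2)$ come from ${\cal H}_{had}$, and we treat them as arbitrary complex functions.

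We evaluate Eq.~(\ref{amp}) in the dilepton rest frame. There each lepton has energy $E$, the photon has energy $\omega$, and $1+2E/\omega=\kappa$. Let $\theta$ be the angle between $\vec p_1$ and $\vec k$, and put $z=\cos\theta$ and $\Omega=1-\beta^2z^2$. The spin axes of $l^-$ are
\[
\vec e_L=\frac{\vec p_1}{|\vec p_1|},\qquad\vec e_N=\frac{\vec k\times\vec p_1}{|\vec k\times\vec p_1|},\qquad\vec e_T=\vec e_N\times\vec e_L,
\]
and those of $l^+$ are $-\vec e_L$, $-\vec e_N$ and $\vec e_T$, as in \cite{APS}. In the right-handed basis $(T,N,L)$ we have $\vec\varepsilon^{\,*}=(z,-i\lambda,\sin\theta)/\sqrt2$. We use the Dirac spinors
\[
u=\sqrt{E+m_l}\begin{pmatrix}\chi_1\\\frac{\vec\sigma\cdot\vec p_1}{E+m_l}\chi_1\end{pmatrix},\qquad
v=\sqrt{E+m_l}\begin{pmatrix}-\frac{\vec\sigma\cdot\vec p_1}{E+m_l}\chi_2\\\chi_2\end{pmatrix}.
\]
Each bilinear is $2E\chi_1^\dagger(\cdots)\chi_2$, with
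\begin{gather*}
\gamma_5\to1,\qquad\vec\gamma\to\vec\sigma_\perp+\nu\sigma_L\vec e_L,\qquad\vec\gamma\gamma_5\to-i\beta\,\vec e_L\times\vec\sigma,\\
\gamma^0\vec\gamma\to\nu\vec\sigma_\perp+\sigma_L\vec e_L,\qquad\vec\Sigma\to-\beta\vec e_L,
\end{gather*}
where $\vec\sigma_\perp=\vec\sigma-\sigma_L\vec e_L$ and $\vec\Sigma={\rm diag}(\vec\sigma,\vec\sigma)$. For $M_2$ we also need $p_{1,2}\cdot k=E\omega(1\mp\beta z)$ and $\slashed\varepsilon^*\slashed k\gamma_5=\omega\,\vec\varepsilon^{\,*}\cdot(\vec\Sigma-\lambda\gamma^0\vec\gamma)$. The result is
\begin{equation}
M_1+M_2=-\frac{ieG(1-\hs)E}{\sqrt2}\;\chi_1^\dagger(a_0+\vec a\cdot\vec\sigma)\chi_2,
\end{equation}
with the spin singlet and triplet amplitudes
\begin{align}
a_0&=\kappa\beta\sin\theta\,\frac W\Omega,&
a_T&=\lambda\Big[z\Big(V_\lambda+\frac{\nu W}\Omega\Big)-\beta A_\lambda\Big],\nonumber\\
a_L&=\lambda\sin\theta\Big(\nu V_\lambda+\frac W\Omega\Big),&
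a_N&=-i\Big[V_\lambda+\frac{\nu W}\Omega-\beta zA_\lambda\Big],\label{a}
\end{align}
and $W=4\nu f_BC_{10}/(1-\hs)$. Only Bremsstrahlung produces the singlet.

Including the phase space, the differential decay rate is
\begin{equation}
\frac{d\Gamma}{d\hs}=\Phi\,\Delta,\qquad
\Phi=\frac{\alpha^3G_F^2|V_{tb}V_{td}^*|^2m_B^3}{2^{12}\pi^4}\,\beta\hs(1-\hs)^3,\qquad
\Delta=S_0+S_T+S_N+S_L,
\end{equation}
where $S_j=\sum_\lambda\int_{-1}^1|a_j|^2dz$. The angular integrals that we need are
\begin{gather*}
I\equiv\int\frac{dz}\Omega=\frac1\beta\ln\frac{1+\beta}{1-\beta},\qquad
J\equiv\int\frac{\sin^2\theta}\Omega\,dz=\frac{2-\nu^2I}{\beta^2},\qquad
\int\frac{dz}{\Omega^2}=\frac1{\nu^2}+\frac I2,\\
\int\frac{\sin^2\theta}{\Omega^2}\,dz=I-\frac J2,\qquad
\int\frac{\sin\theta}\Omega\,dz=\frac\pi{1+\nu},\qquad
\int\frac{\sin\theta}{\Omega^2}\,dz=\frac\pi{2\nu}.
\end{gather*}
Note that $I\ge2$, and that $J\ge0$ implies $\nu I\le2$. Writing $\hsum X=\sum_\lambda X_\lambda$ for the helicity sum, we find
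\begin{align}
S_0&=\kappa^2\beta^2(2I-J)W^2,\nonumber\\
S_T&=\tfrac23\hsum{|V|^2}+2\beta^2\hsum{A^2}+2\nu(I-J)W\hsum{\re V}+JW^2,\nonumber\\
S_N&=2\hsum{|V|^2}+\tfrac23\beta^2\hsum{A^2}+2\nu IW\hsum{\re V}+(2+\nu^2I)W^2,\nonumber\\
S_L&=\tfrac43\nu^2\hsum{|V|^2}+2\nu JW\hsum{\re V}+(2I-J)W^2.\label{S}
\end{align}
With $n_V=\frac43(2+\nu^2)$, their sum is
\begin{equation}
\Delta=n_V\hsum{|V|^2}+\tfrac83\beta^2\hsum{A^2}+4\nu IW\hsum{\re V}+[2+(2+\nu^2)I]W^2+S_0.\label{Delta}
\end{equation}

Next we calculate the polarization asymmetries. For rest-frame spin directions $\vec s^{\,\mp}$ of $l^\mp$ one has $\chi_1\chi_1^\dagger=(1+\vec\sigma\cdot\vec s^{\,-})/2$ and $\chi_2\chi_2^\dagger=(1-\vec\sigma\cdot\vec s^{\,+})/2$. Taking the trace, the polarized rate is proportional to
\begin{align}
&|a_0|^2+|\vec a|^2+2\re(a_0^*\vec a)\cdot(\vec s^{\,-}-\vec s^{\,+})+i(\vec a\times\vec a^{\,*})\cdot(\vec s^{\,-}+\vec s^{\,+})\nonumber\\
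&\quad+\big[(|\vec a|^2-|a_0|^2)\delta_{ij}-2\re(a_ia_j^*)-2\epsilon_{ijk}\im(a_0^*a_k)\big]s_i^-s_j^+.
\end{align}
We refer each spin to its own axes, which reverses the signs of $s_L^+$ and $s_N^+$. After summing over $\lambda$ and integrating over $z$, the result is $\Delta\,(1+P_i^-s_i^-+P_j^+s_j^++P_{ij}s_i^-s_j^+)$. This defines the single- and double-lepton polarization asymmetries. Inserting Eq.~(\ref{a}), we obtain
\begin{align}
\Delta P_{LL}&=S_0+S_L-S_T-S_N,\nonumber\\
\Delta P_{NN}&=S_0+S_N-S_T-S_L,\nonumber\\
\Delta P_{TT}&=S_N+S_L-S_T-S_0,\nonumber\\
\Delta P_{LN}&=\Delta P_{NL}=2\pi(1-\nu)W\hsum{\lambda\,\im V},\nonumber\\
\Delta P_{NT,\,TN}&=2\kappa\beta\nu JW\hsum{\lambda\,\im V}\pm\tfrac83\beta\hsum{\lambda A\,\im V},\nonumber\\
\Delta P_{LT,\,TL}&=2\pi\kappa\beta\Big[W^2+\frac{W\hsum{\re V}}{1+\nu}\Big]\pm\pi\beta\Big[\nu\hsum{A\,\re V}+\frac{2W\hsum A}{1+\nu}\Big],\label{double}
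\end{align}
where the upper sign belongs to the first pair of indices, and
\begin{align}
\Delta P_L^\mp&=2\kappa\beta\nu JW\hsum{\lambda\,\re V}\pm2\beta\big[\tfrac83\hsum{\lambda A\,\re V}+\nu(2I-J)W\hsum{\lambda A}\big],\nonumber\\
\Delta P_N^\mp&=\frac{2\pi\kappa\beta}{1+\nu}W\hsum{\im V}\pm\pi\beta\nu\hsum{A\,\im V},\nonumber\\
\Delta P_T^\mp&=\pi\nu\hsum{\lambda|V|^2}+2\pi\frac{1+\nu^2}{1+\nu}W\hsum{\lambda\,\re V}\mp2\pi\kappa(1-\nu)W\hsum{\lambda A}.\label{single}
\end{align}

As a check, $\Phi\Delta$ reproduces term by term the integrand of the $\tau$ width of \cite{APSav} as quoted in \cite{APS}, with $x=1-\hs$. Also, $m_B^2\hs(1-\hs)^2\Delta P_{NN}$ equals the numerator of $P_{NN}$ in \cite{APS}. Our $P_{LL}$ and $P_{TT}$ differ from those printed there, and the soft photon limit decides between them. As $\hs\to1$ the leptons must be in the singlet state of $B\to l^+l^-$, which has $P_{LL}=P_{NN}=-P_{TT}=1$. Equation~(\ref{double}) gives these values, since $S_0$ dominates. The expressions of \cite{APS} give $P_{LL}\to-1$ and $P_{TT}\to-(1+\beta^2)I/[(1+\beta^2)I-2]$. The latter is below $-1$, and is about $-2$ for the $\tau$.

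We can now eliminate the long-distance amplitude. The fractions $w_j=S_j/\Delta$ are observables, because Eq.~(\ref{double}) gives
\begin{align*}
4w_0&=1+P_{LL}+P_{NN}-P_{TT},&4w_T&=1-P_{LL}-P_{NN}-P_{TT},\\
4w_L&=1+P_{LL}-P_{NN}+P_{TT},&4w_N&=1-P_{LL}+P_{NN}+P_{TT}.
\end{align*}
We form the combinations
\begin{gather}
Q_1=\frac{w_0}{\kappa^2\beta^2(2I-J)},\qquad
Q_2=\frac{P_T^+-P_T^-}{4\pi\kappa(1-\nu)},\qquad
X=(1+\nu)\Big[\frac{P_{LT}+P_{TL}}{4\pi\kappa\beta}-Q_1\Big],\nonumber\\
Q_3=\frac3{16\beta^2}\big[3w_T-w_N-2\nu(2I-3J)X-(3J-2-\nu^2I)Q_1\big].\label{Q}
\end{gather}
By Eqs.~(\ref{S}), (\ref{double}) and (\ref{single}), $\Delta Q_1=W^2$, $\Delta Q_2=W\hsum{\lambda A}$, $\Delta X=W\hsum{\re V}$ and $\Delta Q_3=\hsum{A^2}$. This proves the three sum rules
\begin{equation}
\boxed{\;\frac{d\Gamma}{d\hs}\,\big(Q_1,\,Q_2,\,Q_3\big)=\Phi\,C_{10}^2\left(\frac{16\nu^2f_B^2}{(1-\hs)^2},\;-\frac{8\nu f_B\,g}{1-\hs},\;2(f^2+g^2)\right).\;}\label{clean}
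\end{equation}
They contain none of $H_\lambda$, $C_7^{eff}$ and $C_9$. In the ACD model each equals $(1+\eta)^2$ times its SM value. The first can be written as
\begin{equation}
\frac{1+P_{LL}+P_{NN}-P_{TT}}{\Gamma(B\to l^+l^-)}\,\frac{d\Gamma}{d\hs}
=\frac\alpha{\pi\beta_0}\,\frac{(1+\hs)^2}{1-\hs}\Big[(1+\beta^2)\ln\frac{1+\beta}{1-\beta}-2\beta\Big],\label{singlet}
\end{equation}
where $\beta_0$ is the value of $\beta$ at $\hs=1$ and $\Gamma(B\to l^+l^-)=|G|^2m_l^2f_B^2C_{10}^2m_B\beta_0/(2\pi)$. This relation holds at every photon energy, not only in the soft limit. The same equations give three identities, valid for all $R$ and $H_\lambda$:
\begin{gather}
P_{LN}=P_{NL},\qquad P_{NT}+P_{TN}=\frac{2\kappa\beta\nu J}{\pi(1-\nu)}\,P_{LN},\nonumber\\
w_L-2\nu JX-(2I-J)Q_1=\tfrac23\nu^2\big[w_N-\tfrac23\beta^2Q_3-2\nu IX-(2+\nu^2I)Q_1\big].\label{null}
\end{gather}
Both sides of the last one equal $\frac43\nu^2\hsum{|V|^2}/\Delta$. The first two are implicit, up to signs, in the formulas of \cite{ABS}.

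This list is complete. Fix $\hs$ with $0<\beta<1$, and consider linear combinations of the sixteen quantities $\Delta$, $\Delta P_i^\pm$ and $\Delta P_{ij}$ with purely kinematic coefficients. Their dependence on $V_\pm$ is carried by ten linearly independent quadratic forms. Each can be isolated in turn, up to terms independent of $V_\pm$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll|ll}
\mbox{form}&\mbox{from}&\mbox{form}&\mbox{from}\\\hline
W\hsum{\re V},\ \hsum{A\,\re V}&P_{LT},\ P_{TL}&W\hsum{\lambda\,\re V},\ \hsum{\lambda A\,\re V}&P_L^\pm\\
\hsum{|V|^2}&\Delta&W\hsum{\im V},\ \hsum{A\,\im V}&P_N^\pm\\
W\hsum{\lambda\,\im V},\ \hsum{\lambda A\,\im V}&P_{NT},\ P_{TN}&\hsum{\lambda|V|^2}&P_T^++P_T^-
\end{array}
\]
The combinations that are independent of $H_\pm$ for all $A_\pm$ and $W$ thus form a space of dimension $16-10=6$. The three identities (\ref{null}) are independent, and the three sum rules (\ref{clean}) have linearly independent values. Together they span this space.

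We finally bound the effect of the extra dimension on all other observables. Fix a value of $\hs$, or a bin that excludes $\hs=1$. Regard the amplitudes (\ref{a}), as functions of $\lambda$, $z$ and $\hs$, as a vector $\psi$ whose squared norm is the rate. Every asymmetry $P$ is the expectation value in the state $\psi/\|\psi\|$ of an operator between $-1$ and $1$. This includes the fifteen above, the forward-backward asymmetries and the photon polarization.

Completing the square in Eq.~(\ref{Delta}) gives
\begin{equation}
\Delta=n_V\hsum{|V+\gamma W|^2}+\Delta_\perp,\qquad\Delta_\perp=\tfrac83\beta^2\hsum{A^2}+hW^2,\qquad\gamma=\frac{2\nu I}{n_V},\label{square}
\end{equation}
with $h=\kappa^2\beta^2(2I-J)+2+(2+\nu^2)I-2n_V\gamma^2$. This is the orthogonal decomposition $\psi=\psi_\parallel+\psi_\perp$ relative to the subspace of amplitudes with $A_\pm=W=0$. As $H_\pm$ vary, $\psi_\parallel$ runs over that whole subspace and $\psi_\perp\propto C_{10}$ stays fixed. If $\psi$ is the SM vector, the ACD vector is
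\[
\psi_R=\psi_\parallel+\delta\psi_\parallel+(1+\eta)\psi_\perp .
\]
The ratio $\zeta=\|\delta\psi_\parallel\|/(\eta\|\psi_\perp\|)$ does not depend on $H_\pm$. Put $d=2\sqrt{(1+\eta)(1+\zeta^2)}-(2+\eta)\zeta$ and suppose $d>0$. Then, for every long-distance amplitude and every asymmetry,
\begin{equation}
\boxed{\;|P^{ACD}-P^{SM}|\le\frac{2\eta}{\sqrt{d^2+\eta^2}}=\eta\big(\zeta+\sqrt{1+\zeta^2}\big)+O(\eta^2),\;}\label{bound}
\end{equation}
and the rate obeys
\begin{equation}
\sigma_-^2\le\frac{\Gamma^{ACD}}{\Gamma^{SM}}\le\sigma_+^2,\qquad
\sigma_\pm=\frac12\Big[\sqrt{(2+\eta)^2+\eta^2\zeta^2}\pm\eta\sqrt{1+\zeta^2}\Big].\label{ratebound}
\end{equation}

The proof is a three-dimensional version of Regiomontanus' maximal angle problem. Normalize $\|\psi_\perp\|=1$ and use the real part of the scalar product. Choose orthonormal axes along $\delta\psi_\parallel$, along the remainder of $\psi_\parallel$, and along $\psi_\perp$. Then, for some $\rho\ge0$ and $|x|\le1$,
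\[
\psi=\big(\zeta-\rho x,\ \rho\sqrt{1-x^2},\ 1\big),\qquad\psi_R=\psi+\eta\,(\zeta,0,1).
\]
It follows that
\begin{align*}
\psi\cdot\psi_R&=\rho^2-(2+\eta)\zeta\rho x+(1+\eta)(1+\zeta^2)\ \ge\ \rho\,[d+(2+\eta)\zeta(1-x)],\\
|\psi\times\psi_R|&=\eta\rho\sqrt{1+\zeta^2(1-x^2)}\ \le\ \eta\rho\,[1+\zeta^2(1-x)].
\end{align*}
Since $d\zeta\le(2+\eta)\zeta(\sqrt{1+\zeta^2}-\zeta)\le2+\eta$, the angle $\Theta$ between the two vectors is acute and satisfies $\tan\Theta\le\eta/d$. The modulus of their normalized complex overlap is at least $\cos\Theta$. The difference of the two projectors thus has trace norm at most $2\sin\Theta$, which proves Eq.~(\ref{bound}). For the rate, $\psi\mapsto\psi_R$ leaves the second component unchanged and acts on the other two by the matrix $\left(\begin{smallmatrix}1&\eta\zeta\\0&1+\eta\end{smallmatrix}\right)$. Its singular values are $\sigma_-\le1\le\sigma_+$, which proves Eq.~(\ref{ratebound}).

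Neither bound can be improved without restricting $H_\pm$ or the observable. Equation~(\ref{bound}) is attained at $x=1$, $\rho^2=(1+\eta)(1+\zeta^2)$ by the sign of the difference of the projectors; a particular $P_{ij}$ may of course move less. Equation~(\ref{ratebound}) is attained along the singular vectors (as a limit if $\zeta=0$). Differentiation shows that both bounds widen as $\eta$ or $\zeta$ grows, so upper estimates of these may be inserted.

It remains to estimate $\zeta$. Equations~(\ref{slopes}) and (\ref{VA}) give $\hsum{|\delta V|^2}\le\eta^2c^2\hsum{A^2}$, where $A$ and $W$ now take their SM values and
\begin{equation}
c=0.08+0.086\,\frac{2m_bm_B}{q^2}\,r,\qquad r^2=\frac{\hsum{|T|^2}}{m_B^2\hsum{F^2}}.
\end{equation}
The triangle and Cauchy-Schwarz inequalities then yield
\[
n_V\hsum{|\delta V+\eta\gamma W|^2}\le\eta^2\Big(\frac{3n_Vc^2}{8\beta^2}+\frac{2n_V\gamma^2}h\Big)\Delta_\perp.
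\]
At $A_\pm=0$ the minimum of $\Delta$ over $V_\pm$ is $hW^2$, so $hW^2\ge S_0$. Chebyshev's inequality gives $2I-J=\int(1+z^2)\,dz/\Omega\ge\frac43I$. Hence $h\ge\frac43\kappa^2\beta^2I$, and with $\nu I\le2$ we arrive at
\begin{equation}
\zeta^2\le\frac1{\beta^2}\Big[\frac{2+\nu^2}2\,c^2+\frac{9\nu}{(2+\nu^2)\kappa^2}\Big].\label{zeta}
\end{equation}
At fixed $r$ the right-hand side decreases with $q^2$ and increases with $m_l$. For a bin it therefore suffices to evaluate it at the lower edge, with the largest $r$ in the bin.

\section{Numerical results and discussion}

All numbers in this section follow by direct substitution in closed formulas. We take $m_B=5.28$ GeV, $m_b=4.8$ GeV and the physical lepton masses. Dimensionful quantities are in GeV units.

We begin with the branching ratios, for the light cone sum rule form factors \cite{AOS} used in \cite{APS}:
\begin{gather*}
g=\frac1{(1-q^2/5.6^2)^2},\qquad f=\frac{0.8}{(1-q^2/6.5^2)^2},\\
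g_1=\frac{3.74}{(1-q^2/40.5)^2},\qquad f_1=\frac{0.68}{(1-q^2/30)^2}.
\end{gather*}
Following that work, we omit $\delta D$ and set $V_\lambda=\lambda\cB-\cA$, with
\[
\cA=C_9^{eff}g-\frac{2m_b}{q^2}C_7^{eff}g_1,\qquad\cB=C_9^{eff}f-\frac{2m_b}{q^2}C_7^{eff}f_1.
\]
Here $C_9^{eff}$ is $C_9$ plus an $R$-independent complex function. We leave out the inclusive factor $1+\alpha_s\omega/\pi$ of \cite{APS}, which is singular at $q^2=m_b^2$. We assume only the wide ranges
\[
1\le\re C_9^{eff}\le6,\qquad-0.32\le C_7^{eff}\le0,\qquad f_B\ge0.15,
\]
and show that the branching ratios increase strictly with $R$ for all $1/R\ge200$ GeV.

For $m_B^2<M^2<2m_B^2$, the maximum of $(1-\hs)/(1-q^2/M^2)^2$ is $M^4/[4m_B^2(M^2-m_B^2)]$. This and Eq.~(\ref{slopes}) give
\begin{equation}
(1-\hs)g_1\le4.4,\quad(1-\hs)f_1\le2.6,\quad\dot\cA\ge-\frac{0.83\,g_1}{q^2},\quad\dot\cB\ge-\frac{0.83\,f_1}{q^2}.\label{ff}
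\end{equation}
In addition, $(1-\hs)^2$ times any of the four form factors is at most its value at $q^2=0$.

For $l=e,\mu$ we keep the lepton mass only in the phase space, as in \cite{APS}. The width is then a positive constant times
\[
U=\frac12\int d\hs\,\beta\hs(1-\hs)^3\big[|\cA|^2+|\cB|^2+C_{10}^2(f^2+g^2)\big].
\]
The elementary integral
\[
\int_0^1\frac{\hs(1-\hs)^3}{(1-a\hs)^4}\,d\hs=\frac{4-3a}{a^5}\Big[\ln\frac1{1-a}-a-\frac{a^2}2-\frac{a^3}3\Big]-\frac1a
\]
gives $\int_0^1\hs(1-\hs)^3(g^2+f^2)\,d\hs=0.507+0.116$. The threshold and the factor $\beta$ reduce this by at most $(4m_l^2/m_B^2)\int_0^1(g+0.8f)\,d\hs<0.02$. We also have $|C_{10}|\ge4.26$ and $0\le\re\cA\le6g+3.1g_1/q^2$, and likewise for $\cB$. Equation~(\ref{ff}) now gives
\begin{align}
\dot U&\ge4.26\times0.60-\frac{0.83\times6}{m_B^2}\,(4.4+0.8\times2.6)\nonumber\\
&\quad-\frac{0.83\times3.1}{m_B^4}\,(4.4\times3.74+2.6\times0.68)\ln\frac{m_B^2}{4m_l^2}\ \ge\ 2.55-1.16-1.04>0,
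\end{align}
where the logarithm was evaluated for the electron, the less favorable case.

For $l=\tau$ we use the full Eq.~(\ref{Delta}) and write $W=-W_0|C_{10}|$. Since $\nu I\le2$ and $2+\nu^2\ge3\nu$, we have $2+(2+\nu^2)I\ge4\nu I$, and so
\begin{equation}
\dot\Delta\ge4n_V\big(\dot\cA\,\re\cA+\dot\cB\,\re\cB\big)+8\nu IW_0\,\re\cA+8\nu IW_0|C_{10}|\,(\dot\cA+W_0).\label{tau}
\end{equation}
For $q^2\ge4m_\tau^2$ one has $f\le0.59\,g$ and $f_1\le1.68\,g$. Hence $0\le\re\cB\le g\,(0.59\,\re C_9^{eff}+0.41)\le\re\cA$. With $N=q^2(1-\hs)$ we have
\[
\dot\cA\ge-\frac{3.7}N,\qquad\dot\cB\ge-\frac{2.2}N,\qquad W_0\ge\nu W_0=\frac{16m_\tau^2f_B}N\ge\frac{7.5}N.
\]
The last term of Eq.~(\ref{tau}) is therefore positive. As $n_V\le4$ and $I\ge2$, the others add up to at least $16\,(7.5-3.7-2.2)\,\re\cA/N>0$. The $\tau$ spectrum thus increases with $R$ at every $q^2$, for any cut on the photon energy.

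We now return to arbitrary long-distance amplitudes and no longer use the above fits. For $1/R\ge1.4$ TeV, Eq.~(\ref{eta}) gives $\eta<0.008$. The only hadronic input to Eq.~(\ref{zeta}) is the ratio $r$ of tensor to vector form factors. It is below $0.8$ for the above fits, and it equals $1$ at tree level and leading power for a hard $q^2$ and an energetic photon \cite{BBW}. We \emph{assume} $r\le1.5$; any other value can be inserted in Eq.~(\ref{zeta}). The resulting bounds are collected in table~\ref{tab}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccc}
\hline
$l$&$q^2~({\rm GeV}^2)$&$\zeta\le$&$|P^{ACD}-P^{SM}|\le$&$\Gamma^{ACD}/\Gamma^{SM}-1$\\\hline
$e,\mu$&$\ge4$&1.81&0.031&$[-0.9\%,\,+2.5\%]$\\
$e,\mu$&$\ge15$&0.54&0.014&$[-0.2\%,\,+1.8\%]$\\
$\tau$&$\ge15$&2.02&0.035&$[-1.0\%,\,+2.7\%]$\\
$\tau$&$\ge20$&0.89&0.018&$[-0.3\%,\,+1.9\%]$\\\hline
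\end{tabular}
\caption{Bounds for $1/R\ge1.4$ TeV and $r\le1.5$. They hold for every asymmetry, every long-distance amplitude, and every value or bin of $q^2$ in the stated range.\label{tab}}
\end{table}

These results show that
\begin{itemize}
\item with the form factors of \cite{APS}, the extra dimension enhances the branching ratios of all three leptons. This reverses the conclusion of that work and agrees with the numerical trend in \cite{MG}.
\item At the compactification scales allowed by the LHC, no charm loop or resonance can amplify the KK effect beyond the values in table~\ref{tab}. A larger departure from the SM in these ranges could not be attributed to the ACD model in the approximation (\ref{wilson}). The estimate (\ref{zeta}) becomes weak near the photon pole and the lepton threshold, and we make no numerical claim there.
\item The three polarized rates in Eq.~(\ref{clean}) are enhanced by the same factor $(1+\eta)^2$ at every $q^2$, which is $1.016$ at $1/R=1.4$ TeV. They need only $f_B$, $f$ and $g$, which are calculable on the lattice, and so avoid the long-distance uncertainty of \cite{BBW,lattice}.
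\item The ratios
\[
\frac{Q_2}{Q_1}=-\frac{(1-\hs)\,g}{2\nu f_B},\qquad\frac{Q_3}{Q_1}=\frac{(1-\hs)^2(f^2+g^2)}{8\nu^2f_B^2}
\]
determine $g/f_B$ and $|f|/f_B$ from lepton polarizations alone, independently of $R$, the CKM elements and $H_\pm$.
\end{itemize}

In conclusion, at the allowed compactification scales the asymmetries of $B\to\gamma l^+l^-$ would have to be known to a few percent or better before they could reveal the extra dimension. The required $\tau$ spin measurements are well beyond present experiments. When they become possible, Eq.~(\ref{clean}) will give access to $C_{10}$, and hence to $R$, without a model of the long-distance amplitude, and Eqs.~(\ref{singlet}) and (\ref{null}) will provide checks free of hadronic parameters.

\end{document}
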